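\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\title[On thermal collapse for the inelastic Boltzmann equation]{On thermal collapse and singularity formation for the inelastic Boltzmann equation with gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study plane-symmetric solutions of the inelastic Boltzmann equation above an elastic floor in a constant gravitational field. Volfson, Meerson, and Tsimring [Phys. Rev. E, 73, (2006), 061305] predicted that a hard-sphere gas in this setting loses all its energy and condenses on the floor in finite time. We show that the Boltzmann equation does not behave in this way, for any restitution coefficient and any mass. The energy never vanishes in finite time. Moreover, if the kinetic energy density stays bounded, as it does in the predicted collapse, then no positive amount of mass can concentrate on the floor or on any other plane, at any rate. The obstruction is a collision cascade, by which falling particles reheat a cold layer. For inelastic Maxwell molecules, we prove that every nonzero solution blows up in finite time, with an explicit bound on the life-span.
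\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper asks whether a granular gas left to cool on a horizontal floor can come to rest in finite time. Let $d\in\{2,3\}$, and let $f=f(t,z,v)$ be the distribution of grains at height $z\ge0$ with velocity $v=(v_\perp,v_d)\in\R^{d-1}\times\R$. We consider
\begin{equation}\label{main}
\begin{aligned}
&\pa_tf+v_d\,\pa_zf-g\,\pa_{v_d}f=Q^+(f,f)-\nu f,\qquad t>0,\quad z>0,\quad v\in\R^d,\\
&f(t,0,v_\perp,v_d)=f(t,0,v_\perp,-v_d),\qquad f(0,z,v)=f_0(z,v),
\end{aligned}
\end{equation}
where $g>0$. We fix a restitution coefficient $e\in(0,1)$ and set $b:=(1+e)/2$ and $a:=(1-e)/2$. A collision with impact direction $n\in\Sp$ turns the velocities $v,v_*$ into
\[
v'=v-b(u\cdot n)n,\qquad v_*'=v_*+b(u\cdot n)n,\qquad u:=v-v_*.
\]
The gain operator and the collision frequency are defined by
\begin{equation}\label{weak}
\begin{aligned}
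\int Q^+(F,G)\varphi\,dv&=c_d\iiint|u|^{\gamma-1}|u\cdot n|\,F(v)G(v_*)\varphi(v')\,dn\,dv_*dv,\\
\nu(t,z,v)&=\int|v-v_*|^\gamma f(t,z,v_*)\,dv_*,
\end{aligned}
\end{equation}
with $c_d^{-1}:=\int_{\Sp}|n_1|\,dn$. The case $\gamma=1$ is that of hard spheres, or hard disks if $d=2$. The case $\gamma=0$ is that of inelastic Maxwell molecules.

Without gravity, a homogeneous gas of inelastic hard spheres cools like $t^{-2}$. This is Haff's law, proved in \cite{MM06}. Gravity changes the picture, because a colder gas forms a thinner and denser layer, which then cools faster. Combining molecular dynamics with granular hydrodynamics, Volfson, Meerson, and Tsimring \cite{VMT06} concluded that the gas undergoes a {\it thermal collapse}: its temperature vanishes like $(t_c-t)^2$, and it condenses on the floor at a finite time $t_c$. The experiments in \cite{SPV08} found laws $(t_c-t)^\alpha$ with $\alpha$ between $3.3$ and $6.1$. The equation \eqref{main} is the kinetic model behind this hydrodynamic description. For $\gamma=1$, it is invariant under the mass-preserving scaling $f\mapsto\lambda^{d+2}f(\lambda t,\lambda^2z,\lambda v)$, which is exactly the scaling of the predicted collapse. To our knowledge, whether \eqref{main} exhibits this collapse has not been decided.

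The mathematical theory of inhomogeneous granular gases is still limited; see the survey \cite{Vil06}. Without gravity, global solutions are known near vacuum \cite{Alo09} and for one-dimensional velocities \cite{BP01}. Density blow-up at finite pressure was found for ideal granular hydrodynamics in \cite{FMAL07}. Blow-up for a granular kinetic equation of Vlasov type is investigated in \cite{CSWX24}, numerically and through solutions of infinite mass. Finite-time cooling is proved in \cite{Rey12} for homogeneous models whose collision rate grows as the energy decreases. Gravity is included in \cite{DMN25}, for a linear equation. For elastic collisions, global regularity of plane-symmetric hard-sphere flows without gravity was recently obtained in \cite{Zhu26}, building on the interaction estimates of \cite{Bon87,Cer92}. That proof uses the H-theorem, which is not available here.

We now fix our notation. The mass density, vertical momentum, vertical momentum flux, and twice the kinetic energy density are
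\[
(\rho,j,\Pi,p)(t,z):=\int_{\R^d}(1,v_d,v_d^2,|v|^2)f(t,z,v)\,dv.
\]
We also set
\[
\xi(t,z):=\int_0^z\rho(t,y)\,dy,\qquad r(z,v):=\sqrt{|v|^2+2gz},\qquad\|F\|:=\sup_{z,v}\,(1+r)^{10}|F(z,v)|.
\]
A {\it characteristic} $(Z(s),V(s))$ is the path of a particle which falls freely and is reflected specularly at $z=0$. If $Z=V_d=0$, it is constant. We call $f_0$ {\it admissible} if it is continuous, nonnegative, not identically zero, satisfies the boundary condition, and has $\|f_0\|<\infty$. The letters $c,C$ stand for positive constants that may change from line to line.

\begin{definition}\label{def_sol}
Let $T\in(0,\infty]$ and let $f_0$ be admissible. We call $f$ a regular solution to \eqref{main} on $[0,T)$ if
\begin{enumerate}
\item[(i)] $f\ge0$ is continuous on $[0,T)\times[0,\infty)\times\R^d$ and satisfies the initial and boundary conditions,
\item[(ii)] $\sup_{t\le T'}\|f(t)\|<\infty$ for each $T'<T$,
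\item[(iii)] $\frac{d}{ds}f(s,Z(s),V(s))=(Q^+(f,f)-\nu f)(s,Z(s),V(s))$ along every characteristic.
\end{enumerate}
\end{definition}

Such solutions exist locally in time for all admissible data if $\gamma=0$, and for admissible data with a Gaussian upper bound if $\gamma=1$; see Appendix \ref{app}. Our main result is the following.

\begin{theorem}\label{T1}
Let $\gamma=1$, and let $f$ be a regular solution to \eqref{main} on $[0,T)$ with $T<\infty$ and $f_0(0,0)>0$. Suppose that
\begin{equation}\label{H}
P:=\sup_{0\le t<T}\,\sup_{z\ge0}\,p(t,z)<\infty.
\end{equation}
Then no mass concentrates, either on the floor or above it:
\begin{equation}\label{noconc}
\lim_{h\to0}\ \sup_{0\le t<T}\ \sup_{z\ge0}\int_z^{z+h}\rho(t,y)\,dy=0.
\end{equation}
\end{theorem}

\begin{remark}
The condition \eqref{H} holds in the predicted collapse, and by itself it does not restrict the density. Consider a local Maxwellian with temperature $\Theta(t)$, barometric density $gM\Theta^{-1}\exp(-gz/\Theta)$, and the corresponding vertical velocity $z\Theta'/\Theta$. It satisfies $p\le dgM+CM(\Theta')^2/(g\Theta)$. This is bounded when $\Theta=c(t_c-t)^\alpha$ with any $\alpha\ge2$, although all the mass condenses. Theorem \ref{T1} assumes no profile, rate, or smallness, and it also excludes the condensation of a part of the gas.
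\end{remark}

\begin{remark}
Theorem \ref{T1} is not a global regularity result. We do not exclude singularities at which $p$ is unbounded, nor singularities which carry no mass.
\end{remark}

The proof is by contradiction. Suppose that a mass $m>0$ condenses on the floor at time $T$. We first show that the condensing layer has thickness $o((T-t)^2)$, since otherwise a fixed fraction of it would bounce without colliding and still be in the air at time $T$. Particles with speed much smaller than $T-t$ therefore cross this layer many times. When a particle hits a grain at rest, the two outgoing speeds add up to more than the incoming one, by conservation of momentum and the triangle inequality. As a consequence, $|v|^{-d-2}$ is a strict subsolution for the scattering by the layer. We propagate this lower bound from each speed to smaller ones, down to $|v|\sim T-t$. The energy density at the floor then grows at least like $|\log(T-t)|$, in conflict with \eqref{H}. Power laws generated by such cascades were discovered for homogeneous gases by Ben-Naim and Machta \cite{BM05}, and iterating the gain term to obtain lower bounds is classical \cite{Car33,PW97}. The difficulty here is to run the cascade through a singular layer of unknown structure. We handle it by differentiating $\xi$ along characteristics.

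Our other results need no hypothesis such as \eqref{H}. They involve the following quantities.

\noindent$\bullet$ Mass and total energy:
\[
M:=\int_0^\infty\rho\,dz,\qquad E(t):=\int_0^\infty\Big(\frac p2+gz\rho\Big)dz.
\]
$\bullet$ A free-fall time and a bound for the total dissipation:
\[
t_0:=\frac4g\sqrt{\frac{2E(0)}{3M}},\qquad D:=\frac{4(d+1)E(0)}{1-e^2}.
\]

\begin{theorem}\label{T2}
Let $\gamma=1$, and let $f$ be a regular solution to \eqref{main} on $[0,T)$. The following hold for $0\le t<T$, with constants independent of $T$.
\begin{enumerate}
\item[(i)] $E(t)\ge c\exp(-Ct)$. If $f_0\ge c_0\exp(-\alpha r^2)$ for some $c_0,\alpha>0$, then $E(t)\ge c\exp(-Ct^{2/3})$.
\item[(ii)] $\displaystyle\int_0^t\|\rho(s)\|_{L^\infty}\,ds\ge g^3M^5D^{-2}(t-t_0)_+^3$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Let $\gamma=0$. For every admissible $f_0$, the life-span $T^*$ of the regular solution satisfies
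\[
T^*\le t_0+\frac{D}{gM^2}\qquad\mbox{and}\qquad\int_0^{T^*}\|\rho(t)\|_{L^\infty}\,dt=\infty.
\]
\end{theorem}

\begin{remark}
The second bound in Theorem \ref{T2} (i) applies to the barometric initial state used in \cite{VMT06}. It does not contradict simulations with finitely many grains, since it comes from a small fraction of particles which have not yet collided. Part (ii) shows that the density of a global hard-sphere solution must still become unbounded as $t\to\infty$.
\end{remark}

Theorems \ref{T2} (ii) and \ref{T3} come from the interaction functional of Bony and Cercignani \cite{Bon87,Cer92}. Under gravity, it shows that the weight of the gas must be carried by thermal pressure. For Maxwell molecules, this costs energy at a fixed rate.

The paper is arranged as follows. Section \ref{sec:pre} collects the basic estimates. Section \ref{sec:floor} rules out condensation on the floor. Section \ref{sec:above} treats positive heights and completes the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{sec:blow}.

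\section{Preliminary estimates}\label{sec:pre}

\subsection{Balance laws}
Extend $f$ to $z<0$ by $f(t,-z,v_\perp,-v_d)=f(t,z,v_\perp,v_d)$. The characteristics then become the orbits of the potential $g|z|$. This flow is continuous, and it preserves $r$ and the Lebesgue measure. Hence a regular solution is also a distributional solution, and Definition \ref{def_sol} (ii) allows us to take moments. Collisions conserve mass and momentum, so for $z>0$
\begin{equation}\label{bal}
\pa_t\rho+\pa_zj=0,\qquad\pa_tj+\pa_z\Pi=-g\rho,\qquad j(t,0)=0.
\end{equation}
In particular, $M$ is constant, and $\xi$ is $C^1$ with $\pa_t\xi=-j$. A collision destroys the kinetic energy $ab(u\cdot n)^2$, and $c_d\int|n_1|^3dn=2/(d+1)$. Writing $f_*=f(t,z,v_*)$, we obtain
\begin{equation}\label{energy}
E'(t)=-\frac{1-e^2}{4(d+1)}\iiint|u|^{\gamma+2}ff_*\,dv\,dv_*dz.
\end{equation}
We will also use that $Q^+\ge0$ gives, along any characteristic,
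\begin{equation}\label{surv}
f(t,Z(t),V(t))\ge f(s,Z(s),V(s))\exp\Big(-\int_s^t\nu(s',Z(s'),V(s'))\,ds'\Big),\qquad s\le t.
\end{equation}

\subsection{Representations of the gain operator}
For $w\ne0$, we define
\begin{align*}
\mathcal S\phi(w)&:=\frac{c_d}a\int_{\Sp}|u|^{\gamma-1}|u\cdot n|\,\phi(u)\,dn,\qquad\mbox{where }u=w+\frac ba(w\cdot n)n,\\
\mathcal R\phi(w)&:=\frac{2c_d}{b^2|w|^{d-2}}\int_{w/b+w^\perp}|u|^{\gamma-1}\phi(u)\,d\mathcal H^{d-1}(u).
\end{align*}
These operators describe the scattered projectile and the recoiling target. Indeed,
\begin{equation}\label{dual}
\begin{aligned}
\int\varphi\,\mathcal S\phi\,dw&=c_d\iint|u|^{\gamma-1}|u\cdot n|\,\phi(u)\,\varphi(u-b(u\cdot n)n)\,dn\,du,\\
\int\varphi\,\mathcal R\phi\,dw&=c_d\iint|u|^{\gamma-1}|u\cdot n|\,\phi(u)\,\varphi(b(u\cdot n)n)\,dn\,du.
\end{aligned}
\end{equation}
For the first identity, we use that $u\mapsto u-b(u\cdot n)n$ has determinant $a$. For the second, we write $u=sn+y$ with $y\perp n$ and use polar coordinates for $w=bsn$. Combining \eqref{dual} with \eqref{weak}, and exchanging $v$ and $v_*$ for the second formula, we get the Carleman-type representations
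\begin{equation}\label{carl}
\begin{aligned}
Q^+(F,G)(v)&=\int G(v_*)\,\mathcal S[F(v_*+\cdot)](v-v_*)\,dv_*,\\
Q^+(G,F)(v)&=\int G(v_*)\,\mathcal R[F(v_*+\cdot)](v-v_*)\,dv_*.
\end{aligned}
\end{equation}
If $F,G$ are continuous and $O(|v|^{-10})$, the right hand sides are continuous in $v$ by dominated convergence. We always use this continuous version of $Q^+$, so \eqref{carl} holds at every point.

\subsection{Consequences of the bound on the energy density}
From here to the end of Section \ref{sec:above}, we work under the assumptions of Theorem \ref{T1}. Replacing $(t,z,f)$ by $(gt,gz,f/g)$, we take $g=1$. By \eqref{H},
\begin{equation}\label{young}
\int|v|f\,dv\le\sigma\rho+\frac P{4\sigma}\qquad\mbox{and}\qquad\int_{|v|\ge\sigma}f\,dv\le\frac P{\sigma^2}\qquad\mbox{for all }\sigma>0.
\end{equation}

\begin{lemma}\label{lem_ray}
Let $(Z,V)$ be a characteristic with no bounce in $(s_1,s_2)$, where $s_2<T$. Suppose that $|V_d|\ge\sigma>0$ and $|V|\le K\sigma$ on this interval. Then
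\[
\int_{s_1}^{s_2}\nu(s,Z,V)\,ds\le3K\Big(\big|\xi(s_2,Z(s_2))-\xi(s_1,Z(s_1))\big|+\frac{P(s_2-s_1)}\sigma\Big).
\]
\end{lemma}
\begin{proof}
We have $\frac d{ds}\xi(s,Z)=\rho V_d-j$, and $V_d$ has a constant sign. By \eqref{young}, $|j|\le\int|v|f\,dv\le\frac\sigma2\rho+\frac P{2\sigma}$. Thus
\[
\frac\sigma2\int_{s_1}^{s_2}\rho(s,Z)\,ds\le\big|\xi(s_2,Z(s_2))-\xi(s_1,Z(s_1))\big|+\frac{P(s_2-s_1)}{2\sigma}.
\]
Since $\nu\le\rho|V|+\int|v|f\,dv\le(K+\frac12)\sigma\rho+\frac P{2\sigma}$ and $K\ge1$, the assertion follows.
\end{proof}

We have $\int|j|\,dz\le\sqrt{2ME(0)}$ and $\int z\rho\,dz\le E(0)$. By \eqref{bal}, $\rho(t)\,dz$ therefore converges narrowly to a measure $\rho_T$ on $[0,\infty)$ as $t\to T$. For $z_0\ge0$ and $m=\rho_T(\{z_0\})$, the portmanteau theorem gives
\begin{equation}\label{port}
\limsup_{(t,h)\to(T,0)}\int_{|z-z_0|\le h}\rho\,dz\le m,\qquad\liminf_{t\to T}\int_{|z-z_0|\le h}\rho\,dz\ge m\quad\mbox{for each }h>0.
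\end{equation}
Our goal is to prove that $\rho_T$ has no atoms.

\section{Absence of condensation on the floor}\label{sec:floor}

In this section, we assume that $m:=\rho_T(\{0\})>0$ and derive a contradiction.

\subsection{Thickness of the condensing layer}

\begin{lemma}\label{lem_thin}
For every $\eta>0$, we have $\xi(t,\eta(T-t)^2)\to m$ as $t\to T$.
\end{lemma}
\begin{proof}
Call $\eta>0$ {\it bad} if $\liminf_{t\to T}\xi(t,\eta(T-t)^2)<m$. By \eqref{port}, it suffices to show that no $\eta$ is bad. We claim that
\begin{equation}\label{claim}
\eta\mbox{ is bad and }0<\eta_1<\eta\quad\Longrightarrow\quad\eta_1<1\ \mbox{ and }\ \frac{\eta_1}{(1-\sqrt{\eta_1})^2}\mbox{ is bad}.
\end{equation}
If bad numbers existed, their supremum $\eta_*$ would then be at most $1$, and $\eta_1\uparrow\eta_*$ would produce a bad number larger than $\eta_*$. So it remains to prove \eqref{claim}.

Take $c_0>0$ and a sequence $\tau\to0$ such that $\xi(t,\eta\tau^2)\le m-c_0$, where $t=T-\tau$. All constants below are independent of $\tau$.

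\medskip
\noindent$\diamond$ (Step A: A flux of falling particles) By \eqref{port} and $\pa_t\xi=-j$, every $h\in[\eta_1\tau^2,\eta\tau^2]$ satisfies
\[
\int_t^T\!\!\int_{v_d<0}|v_d|f(s,h,v)\,dv\,ds\ge c_0.
\]
The velocities with $|v|\ge K\tau$ contribute at most $P/K$. On average over $h$, those with $|v_d|\le2\kappa\tau$ contribute at most $2\kappa M/(\eta-\eta_1)$. We fix $K$ and $\kappa$ so that both numbers are at most $c_0/4$, and so that $2\kappa\le(\sqrt2-1)\sqrt{\eta_1}$. Then, for some $h\in[\eta_1\tau^2,\eta\tau^2]$, the measure
\[
d\Gamma:=|v_d|f(s,h,v)\,ds\,dv\qquad\mbox{on}\quad\{t<s<T,\ v_d\le-2\kappa\tau,\ |v|\le K\tau\}
\]
has total mass at least $c_0/2$.

\medskip
\noindent$\diamond$ (Step B: A fixed fraction bounces freely) We follow the characteristic which starts from $(h,v)$ at time $s$. It hits the floor with vertical speed $q=\sqrt{v_d^2+2h}$ and rises again. Let $s^*$ be the time at which its upward speed has dropped to $\kappa\tau$. On $[s,s^*]$, we have $|V_d|\ge\kappa\tau$, $|V|\le C\tau$, and $Z\le C_1\tau^2$. On the last stretch $[s^*-\kappa\tau,s^*]$, we have $|V_d|\le|v_d|$, and hence $Z\ge h$. Moreover,
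\begin{equation}\label{late}
s^*-\kappa\tau\ge s+q-2\kappa\tau\ge t+\sqrt{\eta_1}\,\tau.
\end{equation}
Lemma \ref{lem_ray}, applied before and after the bounce, bounds the integral of $\nu$ over $[s,\min\{s^*,T\})$ by a constant.

Fix $t'<T$. The map $(s,v)\mapsto(Z(t'),V(t'))$ is injective on $\{s\le t'\le s^*\}$, because $s$ is the last time up to $t'$ at which the characteristic crosses the height $h$ downwards. By Liouville's theorem, it carries $|v_d|\,ds\,dv$ to the Lebesgue measure on its image. Thus \eqref{surv} gives, for every Borel set $J$,
\begin{equation}\label{track}
\int_J\rho(t',z)\,dz\ge c\,\Gamma\big(\{s\le t'\le s^*,\ Z(t')\in J\}\big).
\end{equation}

\medskip
\noindent$\diamond$ (Step C: Conclusion) We have $Z(T)>0$ for $\Gamma$-almost every $(s,v)$. Take $J=[h',C_1\tau^2]$ in \eqref{track}, and let first $t'\to T$ and then $h'\to0$. By Fatou's lemma,
\[
c\,\Gamma(\{s^*\ge T\})\le\rho_T((0,C_1\tau^2])\to0\qquad\mbox{as }\tau\to0.
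\]
So $\Gamma(\{s^*<T\})\ge c_0/4$ for small $\tau$, and \eqref{late} forces $\eta_1<1$. Next we take $J=[h,C_1\tau^2]$ and integrate \eqref{track} over $t'\in[t+\sqrt{\eta_1}\tau,T)$. Each characteristic with $s^*<T$ is counted during its whole last stretch, so the integral is at least $c\kappa\tau c_0/4$. Hence some $t'$ in this interval satisfies
\[
\xi(t',h)\le\xi(t',C_1\tau^2)-c\kappa c_0/4\le m-c\kappa c_0/8,
\]
where the last inequality holds for small $\tau$ by \eqref{port}. Since $h\ge\eta_1\tau^2\ge\eta_1(1-\sqrt{\eta_1})^{-2}(T-t')^2$, this proves \eqref{claim}.
\end{proof}

\subsection{Estimates on the gain term}
For $\delta\in(0,1/4)$ and a Borel set $B\subset\R$, we set
\[
\cA:=\{u:\ 1+2\delta\le|u|\le1/\delta,\ |u_d|\ge\delta,\ |u_\perp|\ge2\delta|u|\},\qquad\cA_B:=\{u\in\cA:\ u_d\notin B\}.
\]
The next lemma says that cold targets amplify the profile $|v|^{-d-2}$, even if a small set of vertical velocities is discarded.

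\begin{lemma}\label{lem_gain}
There are $\theta\in(1/2,1)$, $\delta\in(0,1/4)$, and $\ve_0>0$, depending only on $e$ and $d$, such that the following hold whenever $|B|\le\ve_0$. First, $|\cA_B|\ge|\cA|/2>0$. Second, if at some point $(t,z)$ and for some $A,\ell>0$,
\[
f(t,z,\ell u)\ge\theta^2A|\ell u|^{-d-2}\qquad\mbox{for all }u\in\cA_B,
\]
then for all $v$ with $|v|=\ell$ and $|v_\perp|\ge\delta|v|$,
\begin{equation}\label{source}
Q^+(f,f)(t,z,v)\ge A|v|^{-d-1}\big(\rho(t,z)-P_1|v|^{-2}\big),\qquad P_1:=4P/\delta^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\cK:=\mathcal S+\mathcal R$. By scaling and rotation invariance, $\cK[|\cdot|^{-d-2}](w)=\lambda|w|^{-d-1}$ for some $\lambda$. To compute it, we use $\varphi(w)=|w|\one_{\{1\le|w|\le2\}}$ in \eqref{dual} and integrate in $|u|$ first. For any unit vector $\omega$, this gives
\[
\lambda=c_d\int_{\Sp}|\omega\cdot n|\Big(|\omega-b(\omega\cdot n)n|+|b(\omega\cdot n)n|\Big)dn>1,
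\]
because the triangle inequality is strict for almost every $n$. We fix $\theta\in(1/2,1)$ with $\theta^2\lambda>1$.

For fixed $w$, the functional $\phi\mapsto\mathcal R\phi(w)$ is a multiple of the surface measure on a hyperplane at distance $|w|/b>|w|$ from the origin. In $\mathcal S\phi(w)$, we have
\[
u=w+\frac b{2a}(w+|w|\sigma),\qquad\sigma:=2(\hat w\cdot n)n-\hat w,\qquad\hat w:=w/|w|.
\]
Here $d\sigma=2^{d-1}|\hat w\cdot n|^{d-2}dn$ and $|u\cdot n|=|w\cdot n|/a$. Since $d\le3$, the functional $\phi\mapsto\mathcal S\phi(w)$ is a measure with bounded density on a sphere. On this sphere, $|u|>|w|$ except at $u=w$. Thus, for $|w|=1$, both measures are carried by the open set
\[
U:=\{|u|>1,\ u_d\ne0,\ u_\perp\ne0\}.
\]
We approximate $|u|^{-d-2}\one_U$ by an increasing sequence of nonnegative functions in $C_c(U)$. Dini's theorem yields $\phi\in C_c(U)$ with $0\le\phi\le|u|^{-d-2}$ and $\min_{|w|=1}\cK\phi(w)>\theta^{-2}$. By continuity, there are $\delta\in(0,1/4)$ and $\lambda_1>\theta^{-2}$ such that $\operatorname{supp}\phi\subset\cA$ and
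\[
\cK[\phi(v_*+\cdot)](v-v_*)\ge\lambda_1\qquad\mbox{for }|v|=1,\ |v_*|\le\delta/2.
\]

Suppose in addition that $|v_\perp|\ge\delta$. Then $w=v-v_*$ has $|w_\perp|\ge\delta/2$, so the hyperplane is uniformly far from horizontal. If $|B|\le1$, the part of it where $v_*+u\in\cA\setminus\cA_B$ has measure at most $C|B|$. The corresponding part of the sphere has measure at most $C|B|^{1/2}$. For small $\ve_0$, we therefore have $|\cA_B|\ge|\cA|/2$ and
\begin{equation}\label{robust}
\cK[(\phi\one_{\cA_B})(v_*+\cdot)](v-v_*)\ge\theta^{-2}.
\end{equation}

Finally, let $0\le\chi\le1$ be continuous, equal to $1$ for $|v|\le\delta\ell/2$, and equal to $0$ for $|v|\ge\ell$. We have
\[
Q^+(f,f)\ge Q^+((1-\chi)f,\chi f)+Q^+(\chi f,(1-\chi)f).
\]
We apply \eqref{carl} with $G=\chi f$, and use \eqref{robust} together with the scaling $\cK[\phi(\cdot/\ell)](\ell w)=\ell\,\cK\phi(w)$. This gives
\[
Q^+(f,f)(t,z,v)\ge A\ell^{-d-1}\int_{|v_*|\le\delta\ell/2}f_*\,dv_*,
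\]
and \eqref{source} follows from \eqref{young}.
\end{proof}

\subsection{Estimates along bouncing characteristics}
We set
\[
C_0:=\frac P{4(\theta^{-1/2}-\theta^{-1/8})}+\frac{P_1}{\theta\delta^{d+2}},\qquad\Omega_\ell:=[T-L\ell,T)\times[0,\kappa\ell^2],
\]
where $L$ and $\kappa$ are to be chosen. Given $(t,z)\in\Omega_\ell$ and $u\in\cA$, let $(Z,V)$ be the characteristic with $(Z,V)(t)=(z,\ell u)$. We split the interval $I:=[t-\delta L\ell,t]$ into the times spent in the layer and in the air:
\[
I_0:=\{s\in I:\ Z(s)\le\kappa\ell^2\},\qquad I_1:=I\setminus I_0.
\]
Along this characteristic, we define a main collision rate and an error rate by
\[
\beta:=\theta^{-1/2}\ell|u|\,\rho\,\one_{I_0},\qquad\zeta:=\frac{C_0}\ell\one_{I_0}+\nu\one_{I_1}.
\]

\begin{lemma}\label{lem_bounce}
There are $L,\kappa,\ell_0,C>0$ with the following property. For each $\ell\in(0,\ell_0]$ and $(t,z)\in\Omega_\ell$, there is a Borel set $B$ with $|B|\le\ve_0$ such that, for all $u\in\cA_B$:
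\begin{enumerate}
\item[(i)] on $I_0$, we have $(1+\delta)\ell\le|V|\le\theta^{-1/8}\ell|u|$, $|V_\perp|\ge\delta|V|$, and $(s,Z(s))\in\Omega_{|V(s)|}$;
\item[(ii)] $\nu\le\beta+\zeta$ on $I$, and $\int_I\nu\,ds\le C$;
\item[(iii)] $\exp(-\int_I\beta\,ds)+2\int_I\zeta\,ds\le1-\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first fix an integer $L\ge2$ such that
\begin{equation}\label{L}
\frac m2\Big(\frac{\delta^2L}4-2\Big)\ge1+\log\frac2{1-\theta}.
\end{equation}
We will then choose $\kappa\le\delta^2/4$, an auxiliary number $\vartheta\le\delta/2$, and $\ell_0<T/(2L)$, in this order. For fixed $L$ and $\kappa$, Lemma \ref{lem_thin} and \eqref{port} give
\begin{equation}\label{omega}
\omega(\ell):=\sup\big\{|\xi(s,h)-m|:\ T-2L\ell\le s<T,\ \kappa\ell^2\le h\le2\ell^2/\delta^2\big\}\to0\qquad\mbox{as }\ell\to0.
\end{equation}
Write $x:=u_d$ and $q:=\sqrt{x^2+2z/\ell^2}$. Then $\delta\le q\le2/\delta$ and $|x|/q\ge3/4$. The vertical motion has period $2\ell q$, and its maximal height $\ell^2q^2/2$ lies in $(\kappa\ell^2,2\ell^2/\delta^2]$. Hence $I$ contains at most $L$ bounces, and at least $\delta^2L/4-2$ complete upward passages from $Z=0$ to $Z=\kappa\ell^2$.

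\medskip
\noindent$\diamond$ (Step A: In the layer) On $I_0$, we have $V_\perp=\ell u_\perp$ and $|V_d^2-\ell^2x^2|\le2\kappa\ell^2$. For small $\kappa$, this gives the velocity bounds in (i), as well as $|V_d|\ge\delta\ell/2$. Since $s\ge T-(1+\delta)L\ell$, we also get $(s,Z)\in\Omega_{|V|}$. Using \eqref{young} with $\sigma=(\theta^{-1/2}-\theta^{-1/8})\ell$, we find
\begin{equation}\label{layer}
\nu\le\rho|V|+\int|v|f\,dv\le\beta+\zeta\qquad\mbox{on }I_0.
\end{equation}
The set $I_0$ consists of at most $2L+2$ intervals without bounce, each of length at most $2\kappa\ell/\delta$. Lemma \ref{lem_ray} therefore gives $\int_{I_0}\nu\,ds\le C$. We fix $\kappa$ so small that, in addition, $\int_{I_0}\zeta\,ds\le(1-\theta)/8$.

If $\omega(\ell)\le m/2$, then $\xi(s,Z(s))$ increases by at least $m/2$ on each complete upward passage. By \eqref{layer}, its derivative $\rho V_d-j$ is at most $\beta+\zeta$ there. With \eqref{L}, we obtain
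\[
\exp\Big(-\int_I\beta\,ds\Big)\le\frac{1-\theta}2.
\]
It remains to find $B$ such that $\int_{I_1}\nu\,ds\le(1-\theta)/8$ for $u\in\cA_B$.

\medskip
\noindent$\diamond$ (Step B: In the air, near caustics) In Steps B and C, the constants $C$ do not depend on $\vartheta$, $\ell$, $t$, $z$, or $u$. At time $t-\ell\sigma$, with $0\le\sigma\le\delta L$, we have $V_d=\ell W$ and $Z=\ell^2Y$, where
\[
W=x+\sigma-2kq,\qquad Y=\frac{q^2-W^2}2,\qquad\pa_xY=x-W\Big(1-\frac{2kx}q\Big).
\]
Here $k\in\{0,\dots,L\}$ is the number of bounces between $t-\ell\sigma$ and $t$. For every such $k$, we have $1/2\le|1-2kx/q|\le2L+1$. On each arc between bounces, the set where $|\pa_xY|\le\vartheta$ is thus a $\sigma$-interval of length at most $4\vartheta$. On this interval, $|W|\ge\delta/(4L+2)$. In particular, $Y$ is monotone there, so the part with $Y>\kappa$ is again an interval. By Lemma \ref{lem_ray} and \eqref{omega}, these intervals contribute at most $C(\omega(\ell)+\vartheta)$ to $\int_{I_1}\nu\,ds$.

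\medskip
\noindent$\diamond$ (Step C: In the air, away from caustics) By \eqref{young}, we have $\nu\le C\ell\rho/\vartheta+C\vartheta/\ell$. The rest of $I_1$ therefore contributes at most $CR(x)/\vartheta+C\vartheta$, where
\[
R(x):=\int_0^{\delta L}\ell^2\rho(t-\ell\sigma,\ell^2Y)\,\one_{\{Y>\kappa,\ |\pa_xY|>\vartheta\}}\,d\sigma.
\]
For fixed $\sigma$ and $k$, each value of $Y$ is taken by at most four $x$ with $\pa_xY\ne0$. Indeed, if $z=0$, then $Y$ is quadratic in $x$ on each half-line. If $z>0$, then $y:=q+x$ is a positive increasing function of $x$, and $q-x=2z/(\ell^2y)$. Prescribing $Y$ is then a polynomial equation of degree at most four in $y$. The area formula and \eqref{omega} now give
\[
\int_{\delta\le|x|\le1/\delta}R(x)\,dx\le\frac{4(L+1)}\vartheta\int_0^{\delta L}\!\!\int_{\kappa\ell^2}^{2\ell^2/\delta^2}\rho(t-\ell\sigma,h)\,dh\,d\sigma\le\frac{C\omega(\ell)}\vartheta.
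\]
We set $B:=\{\delta\le|x|\le1/\delta:\ R(x)>\vartheta^2\}$. Then $|B|\le C\omega(\ell)/\vartheta^3$, and $\int_{I_1}\nu\,ds\le C(\omega(\ell)+\vartheta)$ for $u\in\cA_B$. We conclude by choosing $\vartheta$ and then $\ell_0$ small.
\end{proof}

\subsection{Propagation of the cascade}

\begin{proposition}\label{prop_floor}
Under the assumptions of Theorem \ref{T1}, we have $\rho_T(\{0\})=0$.
\end{proposition}
\begin{proof}
Suppose that $m>0$. Since $f_0(0,0)>0$, we may decrease $\ell_0$ so that $f_0>0$ on $\{r\le2\ell_0/\delta\}$. We claim that, for some $A>0$ and all $\ell\in(0,\ell_0]$,
\begin{equation}\label{cascade}
f(t,z,\ell u)\ge\theta^2A|\ell u|^{-d-2}\qquad\mbox{for }(t,z)\in\Omega_\ell,\ u\in\cA_B,
\end{equation}
where $B=B(\ell,t,z)$ is given by Lemma \ref{lem_bounce}.

\medskip
\noindent$\diamond$ (Step A: The largest speeds) Let $\ell_1:=\delta\ell_0/2$ and $\ell\in[\ell_1,\ell_0]$. At the left endpoint of $I$, the characteristic lies in the compact set
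\[
[0,T-\delta L\ell_1]\times\{r\le2\ell_0/\delta\}.
\]
By \eqref{surv} and the invariance of $r$, the function $f$ has a positive minimum on this set. Then \eqref{surv} and Lemma \ref{lem_bounce} (ii) give $f(t,z,\ell u)\ge c$. We fix $A>0$ so small that \eqref{cascade} holds for all $\ell\in[\ell_1,\ell_0]$.

\medskip
\noindent$\diamond$ (Step B: Induction on the speed) Let $\ell<\ell_1$, and suppose that \eqref{cascade} holds at all scales in $[(1+\delta)\ell,\ell_0]$. Fix $(t,z)\in\Omega_\ell$ and $u\in\cA_B$, and put $G:=A|\ell u|^{-d-2}$. For $s\in I_0$, Lemma \ref{lem_bounce} (i) shows that $|V(s)|\in[(1+\delta)\ell,\ell_0]$. It also shows that Lemma \ref{lem_gain} applies at $(s,Z(s),V(s))$, at the scale $|V(s)|$. Since $d+1\le4$, we have $(\ell|u|/|V|)^{d+1}\ge\theta^{1/2}$. With the definitions of $\beta$ and $C_0$, this gives
\[
Q^+(f,f)\ge A|V|^{-d-1}\rho-AP_1\ell^{-d-3}\ge\theta G(\beta-\zeta)\qquad\mbox{on }I_0.
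\]
The bound $Q^+(f,f)\ge\theta G(\beta-\zeta)$ also holds on $I_1$, where $\beta=0$. By Lemma \ref{lem_bounce} (ii), the function $y(s):=f(s,Z(s),V(s))/(\theta G)$ satisfies
\[
y'\ge\beta(1-y)-\zeta(1+y)\qquad\mbox{on }I.
\]
Hence $Y:=(1-y)_+\in[0,1]$ satisfies $Y'\le-\beta Y+2\zeta$ almost everywhere. By Lemma \ref{lem_bounce} (iii), $Y(t)\le1-\theta$. This means $f(t,z,\ell u)\ge\theta^2G$, which is \eqref{cascade} at the scale $\ell$, with the same $A$. By induction on $k$, \eqref{cascade} holds for $(1+\delta)^{-k}\ell_1\le\ell\le\ell_0$, and the claim follows.

\medskip
\noindent$\diamond$ (Step C: Contradiction) We take $z=0$ in \eqref{cascade}. For $(T-t)/L\le\ell\le\ell_0$,
\[
\int_{\ell<|v|\le\ell/\delta}|v|^2f(t,0,v)\,dv\ge\theta^2A\int_{\cA_B}|u|^{-d}\,du\ge\frac12\theta^2A\delta^d|\cA|.
\]
For $\ell=\delta^k\ell_0$, these shells are disjoint, and the number of allowed $k$ tends to infinity as $t\to T$. Thus $p(t,0)\to\infty$, which contradicts \eqref{H}.
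\end{proof}

\section{Absence of concentration above the floor}\label{sec:above}

Suppose now that $m:=\rho_T(\{z_0\})>0$ for some $z_0>0$. We show that this mass must reach $z_0$ in free flight, as a thin sheet. Such a sheet has an unbounded energy density.

Throughout this section, $\tau:=T-t$, and $o(1)$ refers to $\tau\to0$. We fix a smooth even function $0\le\chi\le1$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

\subsection{Velocity of the concentrating mass}

\begin{lemma}\label{lem_fall}
For every $K>0$,
\[
\int_{|z-z_0|\le K\tau^2}\int|v_d-\tau|\,f(t,z,v)\,dv\,dz=o(\tau).
\]
\end{lemma}
\begin{proof}
Fix $\ve\in(0,1/2)$. Constants $C$ are independent of $\ve$ and $\tau$, while constants $C_\ve$ may depend on $\ve$.

\medskip
\noindent$\diamond$ (Step A: Choice of a velocity cutoff) Let $\psi_\ell(v):=v_d\chi(|v|/\ell)$. The change of $\psi_\ell(v)+\psi_\ell(v_*)$ in a collision is at most $8\ell$. It vanishes if $|v|^2+|v_*|^2\le\ell^2$, since momentum is conserved and energy does not increase. Hence
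\[
\Big|\int(Q^+(f,f)-\nu f)\psi_\ell\,dv\Big|\le C\rho\int_{|v|\ge\ell/2}\ell|v|f\,dv.
\]
The sum of the right hand side over a dyadic sequence of $\ell$ is at most $CP\rho$. We can therefore choose $\ell=2^k\ve^{-2}\tau$, with $0\le k\le1/\ve$, such that
\begin{equation}\label{force}
\int_t^T\!\!\int_0^\infty\Big|\int(Q^+(f,f)-\nu f)\psi_\ell\,dv\Big|\,dz\,ds\le C\ve\tau.
\end{equation}
We put $h:=\ell^2/\ve$ and $X(z,v):=\chi(|v|/\ell)\chi((z-z_0)/h)$. Note that $\ell\le C_\ve\tau$ and $h\le C_\ve\tau^2$. In particular, $X$ vanishes near the floor for small $\tau$.

\medskip
\noindent$\diamond$ (Step B: Location of the mass) We test the continuity equation with $\chi(\ve^2(z-z_0)/\tau^2)$ on $[s,T)$, where $s\in[t,T)$. Since $\int_J|j|\,dz\le\sqrt{MP|J|}$ for any interval $J$, the mass in $\{|z-z_0|\le2\ve^{-2}\tau^2\}$ at time $s$ is at least $m-C\ve$. By \eqref{young}, at most $4P\ve^2$ of it has $|v|\ge\ell$. Together with \eqref{port}, this gives, uniformly in $s\in[t,T)$,
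\begin{equation}\label{loc}
\iint_{|z-z_0|\le h,\ |v|\le\ell}f(s)\ge m-C\ve,\qquad\iint_{|z-z_0|\le2h}f(s)\le m+o(1).
\end{equation}

\medskip
\noindent$\diamond$ (Step C: Balance of momentum) We test \eqref{main} with $\Psi:=v_dX$ on $[t,T)$. The collision term is controlled by \eqref{force}. The transport term is at most $C\tau\ell^2/h=C\ve\tau$. The function $\pa_{v_d}\Psi$ is bounded by $C$, equals $1$ on the first set in \eqref{loc}, and vanishes outside the second. Hence $\iint\pa_{v_d}\Psi\,f(s)\ge m-C\ve-o(1)$. For the final value, we have for each $h'>0$
\[
\limsup_{s\to T}\iint|\Psi|f(s)\le\sqrt{2MPh'}+2\ell\,\rho_T(\{h'\le|z-z_0|\le2h\}).
\]
After letting $h'\to0$, the right hand side is $o(\tau)$. We conclude that $\iint\Psi f(t)\ge(m-C\ve-o(1))\tau$. By \eqref{loc}, this implies
\begin{equation}\label{mean}
\iint(v_d-\tau)Xf(t)\ge-C\ve\tau-o(\tau).
\end{equation}

\medskip
\noindent$\diamond$ (Step D: Faster particles escape) Let $S:=\{v_d\ge(1+\ve)\tau\}\cap\operatorname{supp}X$. A characteristic which starts in $S$ at time $t$ satisfies $V_d\ge\ve\tau$, $|V|\le C_\ve\tau$, and $|Z-z_0|\le C_\ve\tau^2$ until time $T$. By Lemma \ref{lem_ray}, \eqref{surv}, and \eqref{young}, we have for $s\in(t,T)$ and $h'>0$
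\[
\iint_Sf(t)\le C_\ve\Big(\int_{h'\le|z-z_0|\le C_\ve\tau^2}\rho(s,z)\,dz+\frac{2Ph'}{\ve^2\tau^2}\Big).
\]
Letting $s\to T$ and then $h'\to0$, we get $\iint_Sf(t)=o(1)$. Thus $\iint(v_d-\tau)_+Xf(t)\le M\ve\tau+o(\tau)$, and \eqref{mean} yields
\[
\iint|v_d-\tau|Xf(t)\le C\ve\tau+o(\tau).
\]
If $\ve^{-5}\ge K$, then $K\tau^2\le h$. The velocities $|v|\ge\ell$ contribute at most $4KP\tau^2/\ell\le4KP\ve^2\tau$ to the integral in the lemma. Since $\ve$ is arbitrarily small, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Fix $\vartheta\in(0,1/4)$ with $16P\vartheta<m$. For $s\in[t,T)$, we consider the mass near the parabola of free flight,
\[
N(s):=\int\chi\Big(\frac{z-z_0+(T-s)^2/2}{\vartheta\tau^2}\Big)\rho(s,z)\,dz.
\]
We have $\lim_{s\to T}N(s)\ge m$. The continuity equation gives, for $\sigma\in(0,1]$,
\[
\tau|N'(T-\sigma\tau)|\le\frac C{\vartheta\tau}\int_{|z-z_0|\le\tau^2}\int|v_d-\sigma\tau|\,f(T-\sigma\tau,z,v)\,dv\,dz.
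\]
By \eqref{H} and the Cauchy--Schwarz inequality, the right hand side is bounded uniformly in $\sigma$ and $\tau$. By Lemma \ref{lem_fall} with $K=\sigma^{-2}$, it tends to zero for each fixed $\sigma$. Dominated convergence gives $N(t)\ge m-o(1)$.

On the other hand, we can split $N(t)$ according to whether $|v|\ge\tau/2$ or not. By \eqref{young} and Lemma \ref{lem_fall},
\[
N(t)\le16P\vartheta+\frac2\tau\int_{|z-z_0|\le\tau^2}\int|v_d-\tau|f(t,z,v)\,dv\,dz=16P\vartheta+o(1).
\]
This contradicts the choice of $\vartheta$. With Proposition \ref{prop_floor}, we conclude that $\rho_T$ has no atoms.

If \eqref{noconc} failed, there would be $t_k$, $z_k$, and $h_k\to0$ with $\int_{z_k}^{z_k+h_k}\rho(t_k,y)\,dy\ge c$. Definition \ref{def_sol} (ii) forces $t_k\to T$, and the energy bound shows that $z_k$ is bounded. Any limit point of $z_k$ would then be an atom of $\rho_T$. This proves Theorem \ref{T1}. \qed

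\section{Energy decay and finite-time singularity formation}\label{sec:blow}

In this section, $g>0$ is arbitrary and \eqref{H} is not assumed. We set
\[
A_k(t):=\int_0^t\iiint|v-v_*|^kff_*\,dv\,dv_*dz\,ds.
\]

\begin{lemma}\label{lem_bony}
Let $\gamma\in\{0,1\}$, and let $f$ be a regular solution on $[0,T)$. Then for $t<T$,
\[
A_2(t)\ge gM^2(t-t_0)\qquad\mbox{and}\qquad A_{\gamma+2}(t)\le D.
\]
\end{lemma}
\begin{proof}
The second bound follows from \eqref{energy}. For the first, let $\mathcal B(t):=\int_0^\infty\xi j\,dz$. We test the momentum equation in \eqref{bal} with the $C^1$ function $\xi$, which vanishes at $z=0$. Since $\int\xi\rho\,dz=M^2/2$, we get
\[
\mathcal B'(t)=\int_0^\infty(\rho\Pi-j^2)\,dz-\frac{gM^2}2=\frac12\iiint u_d^2\,ff_*\,dv\,dv_*dz-\frac{gM^2}2.
\]
Moreover, $|\mathcal B|^2\le\int\xi^2\rho\,dz\int\Pi\,dz\le\frac23M^3E(0)$. Integration in time gives the result.
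\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Let $S\subset\{R_1\le r\le R_2\}$ have positive measure, where $R_1>0$. The flow preserves $r$ and the Lebesgue measure. Also,
\[
\iint_{|v|\le R_2}\nu\,dv\,dz\le CR_2^d\Big(MR_2+\sqrt{2ME(0)}\Big).
\]
We average \eqref{surv} over $S$ and use Jensen's inequality to obtain
\[
E(t)\ge\frac12R_1^2\,|S|\,\Big(\inf_Sf_0\Big)\exp\Big(-\frac{CR_2^d(1+R_2)\,t}{|S|}\Big).
\]
A small ball $S$ on which $f_0$ is bounded below gives the first bound. For the second, we take $S=\{R\le r\le2R\}$ with $R\ge1$, so that $|S|=cR^{d+2}$. This gives $E(t)\ge c\exp(-4\alpha R^2-Ct/R)$, and we choose $R=(1+t)^{1/3}$.

(ii) H\"older's inequality gives $A_2^3\le A_0A_3^2$. Since $A_0(t)\le M\int_0^t\|\rho\|_{L^\infty}ds$, the assertion follows from Lemma \ref{lem_bony}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $\gamma=0$, Lemma \ref{lem_bony} gives $gM^2(t-t_0)\le D$ for all $t<T^*$. This is the bound on $T^*$. The divergence of the integral then follows from Proposition \ref{prop_loc} (i).
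\end{proof}

\appendix

\section{Local existence of regular solutions}\label{app}

\begin{proposition}\label{prop_loc}
Let $f_0$ be admissible.
\begin{enumerate}
\item[(i)] If $\gamma=0$, there is a unique maximal regular solution, defined on an interval $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\|\rho\|_{L^\infty}\,dt=\infty$.
\item[(ii)] If $\gamma=1$ and $f_0\le C\exp(-\alpha r^2)$ for some $\alpha>0$, there is a regular solution on some interval $[0,T)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases, we solve the Duhamel form of \eqref{main} by contraction, among continuous functions which satisfy the boundary condition. In doing so, we replace $f$ by $|f|$ in $Q^+$ and in $\nu$. The fixed point satisfies \eqref{surv}. It is therefore nonnegative and solves \eqref{main}.

(i) Let $F,G\ge0$ have densities $\rho_F,\rho_G$. We claim that
\begin{equation}\label{tame}
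\|Q^+(F,G)\|\le C\big(\|\rho_G\|_{L^\infty}\|F\|+\|\rho_F\|_{L^\infty}\|G\|\big).
\end{equation}
Fix $(z,v)$. The first formula in \eqref{carl} gives $Q^+(F,G)\le a^{-1}\rho_G\sup F(z,\cdot)$. This suffices if $|v|^2\le1+2gz$.

Otherwise, $1+r\le C|v|$. We split $F=F_1+F_2$ with continuous cutoffs, so that $F_1$ is supported in $\{|v_*|\le|v|/2\}$ and $F_2$ in $\{|v_*|\ge|v|/4\}$. The previous bound handles $Q^+(F_2,G)$. For $Q^+(F_1,G)$, we use the second formula in \eqref{carl}. There $w=v-v_*$ satisfies $|u|\ge|w|\ge|v|/2$, and the hyperplane $v_*+w/b+w^\perp$ is at distance at least $\hat w\cdot v\ge|v|/2$ from the origin. Thus
\[
Q^+(F_1,G)\le C\rho_F\,|v|^{1-d}\,\|G\|\,|v|^{d-11}=C\rho_F\|G\|\,|v|^{-10},
\]
which proves \eqref{tame}.

Since $\nu=\rho\le C\|f\|$ and the flow preserves $\|\cdot\|$, we obtain a unique solution for a time depending only on $\|f_0\|$. By \eqref{tame} and Gr\"onwall's lemma, $\|f(t)\|\le\|f_0\|\exp(C\int_0^t\|\rho\|_{L^\infty}ds)$. This gives the continuation criterion.

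(ii) We use a time-dependent Gaussian weight, as in \cite{Uka01}. Let $\mathcal M_t:=\exp(-(\alpha-Kt)(1+r^2))$ for $0\le t\le\alpha/(2K)$, and use the norm $\sup|f|/\mathcal M_t$. The standard strong form of the gain operator is
\[
Q^+(F,G)(v)=\frac{c_d}{e^2}\iint|u\cdot n|\,F(\tilde v)G(\tilde v_*)\,dn\,dv_*,
\]
where $\tilde v,\tilde v_*$ are the pre-collisional velocities. They satisfy $|\tilde v|^2+|\tilde v_*|^2\ge|v|^2+|v_*|^2$. The gain and loss terms of $\mathcal M_t$ are therefore both at most $C(1+r)\mathcal M_t$, with $C$ independent of $K$. Since $r$ is constant along characteristics and $\int_0^t(1+r)\mathcal M_s\,ds\le2\mathcal M_t/K$, the bilinear Duhamel operator has norm at most $C/K$. For large $K$, the contraction principle applies.
\end{proof}

\end{document}
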